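\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\card}{card}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{Subword Complexity and Maximal Repetition:\\
Ergodic Processes with Prescribed Growth Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subword complexity of an aperiodic sequence is nondecreasing, is at
least linear, and at most squares when the block length doubles. We prove
that every function with these properties is the complexity of a binary
strictly ergodic process, up to constant factors in the value and in the
argument. This determines the growth rates of complexity for minimal
subshifts, for which the best previous result lost a factor equal to the
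block length. We then prescribe the topological entropy and the maximal
repetition together. In particular, a uniform hyperlogarithmic growth of
maximal repetition is compatible with a positive Shannon entropy rate,
which answers a question of D\k{e}bowski. A sharp series test tells how
long uniformly occurring repeats can be at a positive entropy rate.
\end{abstract}

\section{Main ideas and results}
\label{secIntro}

Let $\mathbb{A}$ be a finite alphabet. Finite strings over $\mathbb{A}$ are
called blocks, $|w|$ is the length of a block $w$, and subblocks are always
contiguous. Logarithms are binary. By a process we mean a stationary
probability measure $\mu$ on $\mathbb{A}^{\mathbb{N}}$, with coordinates
$\xi_i$ and Shannon entropy rate $h_\mu$. We study two statistics of a
string $w$, the subword complexity and the maximal repetition:
\begin{align}
 p(m|w)&:=\card\{z\in\mathbb{A}^m: z \text{ occurs in } w\},\\
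 L(w)&:=\max\{|z|: z \text{ occurs at two different positions of } w\}.
\end{align}
The logarithm $H_{top}(m|w):=\log p(m|w)$ is the topological entropy. For an
ergodic process, $p(m|\xi_{1:\infty})$ almost surely equals $p_\mu(m)$, the
number of blocks of length $m$ that have a positive probability. A process
is \emph{strictly ergodic} if its support is a minimal subshift that carries
no other stationary measure. Every block that occurs in such a process
recurs with bounded gaps and with a uniform frequency.

Our question is which growth rates $p$ and $L$ can have. We compare growth
rates in the usual way.

\begin{definition}
Nondecreasing functions $f,g:\mathbb{N}\to[1,\infty)$ are \emph{equivalent},
written $f\simeq g$, if for some $C\in\mathbb{N}$ and all $m$ we have
$f(m)\le Cg(Cm)$ and $g(m)\le Cf(Cm)$. A nondecreasing function $f$ is
\emph{admissible} if
\begin{align}
 f(m)\ge m+1,\qquad f(2m)\le f(m)^2,\qquad m\in\mathbb{N}.
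\end{align}
\end{definition}

Two constraints are well known.

\begin{theorem}[\cite{MH,Deb15}]
\label{theoKnown}
If an infinite sequence $x$ is not eventually periodic, then $p(\cdot|x)$ is
admissible. For any block $w$, if $p(m|w)\le |w|-m$ then $L(w)\ge m$.
\end{theorem}
\begin{proof}
Every subblock of $x$ extends to the right and is determined by its two
halves. The bound $p(m|x)\ge m+1$ is the Morse--Hedlund theorem. The second
claim is the pigeonhole principle for the $|w|-m+1$ windows of length $m$.
\end{proof}

Describing all complexity functions is an old problem \cite{Fer}. Admissible
functions cannot all be realized exactly, since for instance
$p(m+1|x)\le p(1|x)\,p(m|x)$. Among the classical partial results,
Grillenberger \cite{Gri} constructed strictly ergodic systems of any given
entropy, and Cassaigne \cite{Cas} constructed sequences of intermediate
complexity under regularity assumptions. Following the solution of the
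analogous problem for algebras \cite{BZ}, Greenfeld, Moreira, and Zelmanov
\cite[Theorem 1.1]{GMZ} showed that every admissible function is equivalent
to the complexity of a recurrent sequence. Their construction relies on long
gaps filled with zeros. For minimal subshifts they obtained only a complexity
lying between $f(m)$ and $mf(m)$, up to equivalence
\cite[Proposition 1.2]{GMZ}. To our knowledge, this gap has remained open.
Our main result closes it.

\begin{theorem}
\label{theoMain}
For every admissible function $f$ there is a strictly ergodic process $\mu$
over the alphabet $\{0,1\}$ such that
\begin{align}
 p_\mu\simeq f .
\end{align}
Moreover, there is a constant $C$ such that for every $m$ some block $w$ of
positive probability satisfies $|w|\ge f(m)/C$ and $L(w)<Cm$.
\end{theorem}

The proof is postponed to Section \ref{secMain}. By Theorems \ref{theoKnown}
and \ref{theoMain}, aperiodic sequences, infinite minimal subshifts, and
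aperiodic strictly ergodic processes all have the same growth rates of
complexity, namely the admissible ones. The last claim of Theorem
\ref{theoMain} says that the pigeonhole bound is attained, up to equivalence,
at every scale. There is also an algebraic consequence.

\begin{theorem}
For every admissible $f$ and every field, there is a finitely generated
simple algebra over that field whose growth function is equivalent to
$mf(m)$.
\end{theorem}
\begin{proof}
Nekrashevych \cite{Nek} associates with each infinite minimal two-sided
subshift of complexity $p$ a finitely generated simple algebra of growth
equivalent to $mp(m)$. Apply this to the two-sided subshift with the same
blocks as the process of Theorem \ref{theoMain}.
\end{proof}

Our starting point is the random hierarchical association of D\k{e}bowski
\cite{Deb17}, where blocks of length $2^k$ are drawn from a pool of pairs of
shorter blocks. Similar pools appear in \cite{SB,GMZ}. A pool of $s$ blocks
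of length $m$ generates up to $ms^2$ subblocks of length $m$, the factor $m$
being the position relative to the block boundaries. Pairing can square $s$
but cannot square this factor. Thus pools alone cannot follow a function
that jumps from $m$ to $m^2$. We proceed in three steps instead.

\textbf{Step 1:} We keep the pools deliberately small, with at most
$f(m)^{1/4}$ blocks. When $f(m)<m^2$, even that may be too expensive. We then
use blocks of the form $u^a1u^b$ for a fixed block $u$. These are numerous
but generate only a linear complexity. Gaps of variable length, with $u=0$,
serve a related purpose in \cite{GMZ}.

\textbf{Step 2:} From a pool we build a single block of length about $f(m)$
that has no repeat of length $Cm$. We call it a witness. It provides $f(m)$
subblocks of length $Cm$, whereas at any greater length it provides no more
subblocks than it has symbols.

\textbf{Step 3:} The witnesses of each stage are inserted into all blocks of
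a later stage, and the block $u$ is replaced as we go. The insertion is
delayed by one stage, so that the old pools can serve the lengths at which
the new ones are still too small. This yields strict ergodicity at the cost
of a bounded factor.

Let us turn to the maximal repetition. For texts in natural language, $L$
seems to grow like $(\log n)^{1/\gamma}$ with $\gamma<1$, and with a lower
bound that does not depend on the text \cite{Deb15}. The regular Hilberg
processes of \cite{Deb17} obey this law together with
$H_{top}(m|\xi_{1:\infty})=\Theta(m^\gamma)$, so their entropy rate is zero.
That paper leaves open the construction of processes that obey the repetition
law without the entropy law, which is the case relevant to language. Shields
\cite{Sh92} had obtained long repeats by stationary coding, but only along a
subsequence of lengths; see also \cite{Deb18}. We can prescribe both
statistics, with bounds that hold for all realizations.

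\begin{theorem}
\label{theoJoint}
Let $f$ be admissible and let $\lambda:\mathbb{N}\to[1,\infty)$ be
nondecreasing. Assume that
\begin{align}
 \label{Series}
 \sum_{j\ge0}2^{-j}\lambda(2^j)&<\infty,\\
 \label{Compatible}
 \sum_{j\ge0}\min\left\{1,\frac{m}{\lambda(2^j)}\right\}&=O(\log f(m)).
\end{align}
Then there is an ergodic process $\mu$ over a finite alphabet such that
$\log p_\mu(m)=\Theta(\log f(m))$ and, for all sufficiently large $n$, every
block $w$ of length $n$ and of positive probability satisfies
\begin{align}
 \label{Uniform}
 \tfrac14\lambda(\lceil n/6\rceil)\le L(w)\le 4\lambda(2n).
\end{align}
If $\log f(m)=\Theta(m)$, then $h_\mu>0$.
\end{theorem}

At a positive entropy rate, condition (\ref{Series}) cannot be weakened.

\begin{theorem}
\label{theoSeries}
Let $\mu$ be an ergodic process with $h_\mu>0$. If $L(w)\ge\lambda(|w|)$ for
all sufficiently long blocks $w$ of positive probability, then
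(\ref{Series}) holds.
\end{theorem}

Both proofs are given in Section \ref{secMain}. The two theorems yield two
characterizations.

\begin{theorem}
\label{theoIff}
\begin{enumerate}
\item Let $0<\beta\le1$ and $0<\gamma<1$. An ergodic process with
\[
 H_{top}(m|\xi_{1:\infty})=\Theta(m^\beta),\qquad
 L(\xi_{1:n})=\Theta\big((\log n)^{1/\gamma}\big)
\]
almost surely exists if and only if $\gamma\le\beta$. All four bounds can be
made uniform in the realization, and for $\beta=1$ we can have $h_\mu>0$.
\item Let $\lambda$ be nondecreasing with $\sum_j1/\lambda(2^j)<\infty$. An
ergodic process with $h_\mu>0$ that satisfies (\ref{Uniform}) exists if and
only if (\ref{Series}) holds.
\end{enumerate}
\end{theorem}
\begin{proof}
In the first claim, Theorem \ref{theoKnown} gives
$L(\xi_{1:n})=\Omega((\log n)^{1/\beta})$, so $\gamma\le\beta$. Conversely,
apply Theorem \ref{theoJoint} to $f(m)=\max\{m+1,2^{m^\beta}\}$ and
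$\lambda(n)=(\log 2n)^{1/\gamma}$. The sum in (\ref{Compatible}) is then
$O(m^\gamma)$. For the second claim, apply Theorem \ref{theoJoint} with
$f(m)=2^m$, and Theorem \ref{theoSeries} with the lower bound in
(\ref{Uniform}).
\end{proof}

The case $\gamma=\beta<1$ gives regular Hilberg processes, and the case
$\beta=1$ solves the problem posed in \cite{Deb17}. At a positive entropy
rate, every block of length $n$ may contain a repeat of length about
$n/(\log n)^2$, but not of length $n/\log n$.

Theorem \ref{theoJoint} is less complete than Theorem \ref{theoMain}. It
controls only the logarithm of the complexity, and we do not claim strict
ergodicity or mixing. Also, the pigeonhole principle forces the bound
(\ref{Compatible}) only for the terms with $\lambda(2^j)\le m$. In particular,
the borderline case $\lambda(n)=\Theta(\log n)$ is not covered.

The paper is organized as follows. Section \ref{secNotation} fixes notation,
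and Section \ref{secAux} contains three auxiliary results. Sections
\ref{secRich} and \ref{secPoor} construct the sequences needed for Theorem
\ref{theoMain}, in two complementary cases. Section \ref{secRepeat}
constructs a sequence with controlled repeats. Section \ref{secMain} proves
Theorems \ref{theoMain}, \ref{theoJoint}, and \ref{theoSeries}.

\section{Auxiliary notations}
\label{secNotation}

In Sections \ref{secNotation}--\ref{secPoor}, blocks are binary, $C$ denotes
various absolute constants, and $f$ is an admissible function with
$f(m)\le2^m$. We put $F_k:=f(2^k)$, so that
\begin{align}
 2^k<F_k\le F_{k+1}\le F_k^2 .
\end{align}
Integers $k\ge10$ are called \emph{orders}. An order is \emph{rich} if
$F_k\ge4^k$, and \emph{poor} otherwise.

\begin{definition}
A \emph{pool} of order $k$ is a set of at least $F_k^{1/16}$ blocks of a
common length $\ell$, where $2^k\le\ell\le2^{k+2}$. A \emph{pairing} of a pool
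$\B$ of order $k-1$ is any subset of $\{bb':b,b'\in\B\}$ of cardinality
$\min\{(\card\B)^2,\lfloor F_k^{1/4}\rfloor\}$. A \emph{witness} of order $k$
is a block $G$ such that
\begin{align}
 F_k+2^{k+8}\le|G|\le2^9F_k,\qquad L(G)<2^{k+8}.
\end{align}
\end{definition}

By the pigeonhole principle, a witness satisfies $p(2^{k+8}|G)>F_k$. We will
need witnesses only for the orders in the infinite set
\begin{align}
 \K:=\{k\ge10:\lfloor\log F_k\rfloor>\lfloor\log F_{k-1}\rfloor\}.
\end{align}
The numbers $\lfloor\log F_j\rfloor$ for $j\in\K$ are distinct. Hence any
witnesses $G_j$ of orders $j$ satisfy
\begin{align}
 \label{Total}
 \sum_{j\in\K,\ j\le k}|G_j|\le2^9\cdot4F_k .
\end{align}
The \emph{frequency} of $z$ in a block $w$ is the number of occurrences of
$z$ in $w$ divided by $|w|$.

\section{Witnesses, pairings, and strict ergodicity}
\label{secAux}

The first observation is the usual union bound for repeats, cf.\
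\cite{Sh97,Deb18}.

\begin{proposition}
\label{propWitness}
Some concatenation of blocks from a given pool of order $k$ is a witness of
order $k$.
\end{proposition}
\begin{proof}
Let the pool have $s$ blocks of length $\ell$. Concatenate independent,
uniformly chosen pool blocks until the length first reaches $F_k+2^{k+8}$.
The resulting length is nonrandom and at most $2^9F_k$.

Consider two windows of length $2^{k+8}\ge64\ell$ that start at positions
$a<b$. The second window contains at least $63$ whole pool blocks. If the
windows agree, then every symbol of the second equals the symbol $b-a$ places
earlier. Given the text that precedes one of the $63$ blocks, this rule
leaves at most one value for that block, also when $b-a<\ell$. So the windows
agree with probability at most $s^{-63}\le F_k^{-63/16}$. There are at most
$2^{17}F_k^2$ pairs of windows and $F_k>2^{10}$. Hence, with a positive
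probability, no two windows agree.
\end{proof}

\begin{proposition}
\label{propPairing}
Let $1/16\le c\le1/8$ and let $\B$ be a pool of order $k-1$ with at least
$F_{k-1}^c$ blocks. Any pairing $\B'$ of $\B$ is a pool of order $k$, and
$F_k^c\le\card\B'\le F_k^{1/4}$.
\end{proposition}
\begin{proof}
We have $(\card\B)^2\ge F_{k-1}^{2c}\ge F_k^c$ and
$\lfloor F_k^{1/4}\rfloor\ge F_k^{1/8}$.
\end{proof}

We note for later use that
\begin{align}
 \label{Budget}
 2^k(\card\B')^2\le F_k
 \quad\text{if $k$ is rich and }\card\B'\le F_k^{1/4}.
\end{align}

The next criterion is of a standard kind, cf.\ \cite{Gri}.

\begin{proposition}
\label{propStrict}
Let $x$ be an infinite sequence and let $\D_1,\D_2,\ldots$ be finite nonempty
sets of blocks whose minimal lengths tend to infinity. Assume the following.
\begin{enumerate}
\item[(a)] Each prefix of $x$ occurs in all blocks of $\D_i$ when $i$ is large.
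\item[(b)] For each block $z$, the largest difference between the frequencies
of $z$ in two blocks of $\D_i$ tends to zero as $i\to\infty$.
\item[(c)] For each $i$, sequence $x$ is a concatenation of blocks from a
finite set, and each of these blocks is covered by disjoint copies of blocks
of $\D_i$ except for a fraction at most $\epsilon_i$, where $\epsilon_i\to0$.
\end{enumerate}
Then there is a strictly ergodic process whose blocks of positive probability
are exactly the subblocks of $x$.
\end{proposition}
\begin{proof}
By (a) and (c), every prefix of $x$ recurs with bounded gaps, so the orbit
closure of $x$ is minimal. Fix $z$ and $\epsilon>0$, and take $i$ large. By
(b) and (c), the frequency of $z$ in every sufficiently long subblock of $x$
is within $\epsilon$ of its frequency in a fixed block of $\D_i$. Indeed, the
uncovered positions and the positions within $|z|$ of the end of a copy form
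a small fraction. Thus frequencies converge uniformly, which gives unique
ergodicity \cite{Oxt}. The invariant measure has full support by minimality.
\end{proof}

Let us call a sequence $x$ \emph{good} if it satisfies the conclusion of
Proposition \ref{propStrict}, contains a witness of every sufficiently large
order in $\K$, and satisfies $p(2^k|x)\le CF_k$ for all sufficiently large
$k$. In the next two sections we show that a good sequence exists.

\section{Eventually rich orders}
\label{secRich}

\begin{proposition}
\label{propRich}
If all sufficiently large orders are rich, then there is a good sequence.
\end{proposition}
\begin{proof}
\emph{Construction.} Let all orders $k\ge K_1$ be rich. Let $\B_{K_1}$ consist
of $\lfloor F_{K_1}^{1/4}\rfloor$ blocks of length $2^{K_1}$, which is
possible since $f(m)\le2^m$. Let $\Gamma_0$ be the empty block.

Suppose that $K_i$, $\B_{K_i}$, and $\Gamma_{i-1}$ have been defined. Put two
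blocks in the same class if, for every $z$ with $1\le|z|\le i$, the
frequencies of $z$ in them lie in the same interval $[r/i,(r+1)/i)$. The
number $D_i$ of classes is finite. Choose $K_{i+1}>K_i$ so large that
\begin{align}
 \label{Choice}
 |\Gamma_{i-1}|\le2^{K_{i+1}-i},\qquad
 \log D_i\le2^{-i-4}\log F_{K_{i+1}} .
\end{align}
For $K_i<k<K_{i+1}$, let $\B_k$ be a pairing of $\B_{k-1}$. To obtain
$\B_{K_{i+1}}$, take a pairing of $\B_{K_{i+1}-1}$, keep only its most
numerous class, and put $\Gamma_{i-1}$ in front of each remaining block.

By Proposition \ref{propPairing} and (\ref{Choice}), all $\B_k$ are pools
with at most $F_k^{1/4}$ blocks. Indeed, the exponent $c$ starts at $1/8$ and
decreases in total by at most $\sum_{i\ge1}2^{-i-4}=1/16$. The ratio of the
block length to $2^k$ starts at $1$ and increases in total by at most $1$.

For $k\in\K\cap[K_i,K_{i+1})$, let $G_k$ be a witness built from $\B_k$. Let
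$\Gamma_i$ be the concatenation of these witnesses in increasing order of
$k$, followed by one block of $\B_{K_{i+1}-1}$. Then $\Gamma_i$ is a
concatenation of blocks of $\B_{K_i}$, and $|\Gamma_i|\le CF_{K_{i+1}}$ by
(\ref{Total}). This completes the inductive step.

Block $\Gamma_{i+1}$ begins with a block of $\B_{K_{i+1}}$, hence with
$\Gamma_{i-1}$. So we may define $x:=\lim_i\Gamma_{2i}$. By induction, every
block of $\B_{K_{i+1}}$ contains $\Gamma_0,\ldots,\Gamma_{i-1}$. Hence $x$
contains all the witnesses. Unfolding the recursion, we also see that for
every $i$,
\begin{align}
 \label{Parsing}
 x\text{ is a concatenation of blocks from }\B_{K_{i+1}}\cup\{\Gamma_i\}.
\end{align}
This is because the only blocks put in front after order $K_{i+1}$ are
$\Gamma_j$ with $j\ge i$, and for $j>i$ these are themselves concatenations
of blocks of $\B_{K_j}$.

\emph{Strict ergodicity.} We apply Proposition \ref{propStrict} with
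$\D_i=\B_{K_i}$. Condition (a) has just been checked. For $|z|\le i$, the
frequencies of $z$ in two blocks of $\D_{i+1}$ differ by at most
$1/i+2^{-i}$, which gives (b). Condition (c) holds with $\epsilon_i=2^{-i}$ by
(\ref{Parsing}) and (\ref{Choice}).

\emph{Complexity.} Let $K_i\le k<K_{i+1}$ and $m=2^k$. Let $\Gamma'$ be the
prefix of $\Gamma_i$ formed by the witnesses of orders below $k$. The rest of
$\Gamma_i$ is a nonempty concatenation of blocks of $\B_k$. So is the part of
a block of $\B_{K_{i+1}}$ that follows $\Gamma_{i-1}$. Thus, by
(\ref{Parsing}),
\[
 x=e_1b_1e_2b_2\cdots,
\]
where each $b_r\in\B_k$ and each $e_r$ is empty, $\Gamma_{i-1}$, or $\Gamma'$.

Windows of length $m$ that meet no $b_r$ show at most
$|\Gamma_{i-1}|+|\Gamma'|\le CF_k$ different blocks. Any other window lies in
$e_rb_re_{r+1}b_{r+1}$, where $b_r$ is the first pool block that it meets. Its
position relative to $b_r$ takes at most $5m$ values. Such windows show at
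most $45m(\card\B_k)^2$ blocks, which is at most $45F_k$ by (\ref{Budget}).
\end{proof}

\section{Infinitely many poor orders}
\label{secPoor}

Call a block \emph{$(u,m)$-sparse} if it is a concatenation of copies of $u$
and of extra symbols $1$, called spacers, in which each spacer is immediately
preceded by a power of $u$ of length at least $m$. Concatenations of
$(u,m)$-sparse blocks are $(u,m)$-sparse. A window of length $m$ in such a
block contains at most one spacer. It is determined by the position of the
spacer if there is one, and by its phase within $u$ otherwise. Hence
\begin{align}
 \label{Sparse}
 p(m|w)\le m+|u|\quad\text{for $(u,m)$-sparse }w .
\end{align}
We first carry out a single stage of the construction.

\begin{proposition}
\label{propStage}
Let $u$ be a block that begins with $0$. Let $K$ be a poor order with
$2^K\ge|u|^2$, and let $K'>K$. There is a $(u,2^K)$-sparse block $\Gamma$,
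possibly empty, that contains a witness of every order in $\K\cap[K,K')$ and
satisfies
\[
 |\Gamma|\le CF_{K'},\qquad
 p(2^k|\Gamma)\le CF_k\quad\text{for }K\le k<K'.
\]
\end{proposition}
\begin{proof}
We define pools $\B_k$ for $K\le k<K'$. If $k$ is poor, we put
$b=\lceil2^k/|u|\rceil$ and
\begin{align}
 \B_k:=\{u^{b+a}\,1\,u^{b-a}:0\le a\le b\}.
\end{align}
These blocks are $(u,2^k)$-sparse and have a common length between $2^k$ and
$2^{k+2}$. They are distinct because $u$ begins with $0$. Their number exceeds
$2^k/|u|\ge2^{k/2}>F_k^{1/4}$. If $k$ is rich, we let $\B_k$ be a pairing of
$\B_{k-1}$. By Proposition \ref{propPairing} with $c=1/8$, every $\B_k$ is a
pool. Its blocks are $(u,2^{k^*})$-sparse, where $k^*$ is the largest poor
order not exceeding $k$.

Let $\Gamma$ be the concatenation, in increasing order of $k$, of witnesses
built from $\B_k$ for $k\in\K\cap[K,K')$. It is $(u,2^K)$-sparse, and its
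length is bounded by (\ref{Total}).

Fix $k\in[K,K')$. Let $k'$ be the smallest poor order in $[k,K')$, or $k'=K'$
if there is none. Split $\Gamma$ into three parts and count their subblocks
of length $2^k$.
\begin{itemize}
\item The witnesses of orders below $k$ have total length at most $CF_k$.
\item The witnesses of orders in $[k,k')$ are present only if $k$ is rich.
They form a concatenation of blocks of $\B_k$, which has at most
$2^{k+2}(\card\B_k)^2\le4F_k$ subblocks, by (\ref{Budget}).
\item The witnesses of orders at least $k'$ form a $(u,2^k)$-sparse block,
which has at most $2^{k+1}$ subblocks, by (\ref{Sparse}).
\end{itemize}
At most $2^{k+1}$ further windows cross the two junctions.
\end{proof}

\begin{proposition}
\label{propPoor}
If infinitely many orders are poor, then there is a good sequence.
\end{proposition}
\begin{proof}
\emph{Construction.} Let $u_1=0$, let $K_0=0$, and let $\Gamma_0$ be empty.
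Given $u_i$, choose a poor order $K_i>K_{i-1}$ with $2^{K_i}\ge|u_i|^2$. If
$i\ge2$, let $\Gamma_{i-1}$ be the block provided by Proposition
\ref{propStage} for $u=u_{i-1}$, $K=K_{i-1}$, and $K'=K_i$. Then put
\begin{align}
 \label{Glue}
 u_{i+1}:=u_i^{a_i}\,\Gamma_{i-1}\,u_i^{a_i},
 \quad\text{where}\quad
 a_i|u_i|\ge\max\{2^{K_i},\,2^i|\Gamma_{i-1}|\}.
\end{align}
Note the delay: $\Gamma_{i-1}$ is made of copies of $u_{i-1}$ rather than of
$u_i$. The sequence $x:=\lim_iu_i$ contains all $\Gamma_i$, and so it contains
a witness of every order $k\ge K_1$ in $\K$.

Fix $i\ge1$ and put $v=u_{i+1}$. Call a power of $v$ \emph{long} if its length
is at least $2^{K_{i+1}}$. We claim that each $u_j$ with $j\ge i+2$ is a
concatenation of copies of $v$ and of \emph{defects}, each defect being $1$
or $\Gamma_i$, such that $u_j$ begins and ends with a long power and any two
defects are separated by a long power.

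For $j=i+2$ this is (\ref{Glue}). For $j=i+3$ it follows because
$\Gamma_{i+1}$ is $(v,2^{K_{i+1}})$-sparse. For $j>i+3$, block $u_j$ is a
concatenation of $u_{j-1}$, $u_{j-2}$, and pairwise nonadjacent spacers, and
it begins and ends with $u_{j-1}$. So the claim follows by induction, and $x$
has a parsing of the same kind.

\emph{Strict ergodicity.} We apply Proposition \ref{propStrict} with
$\D_i=\{u_i\}$. Conditions (a) and (b) are immediate. By the claim, $x$ is a
concatenation of blocks $v$, $v1$, and $\Gamma_i$. Each of them is covered by
disjoint copies of $u_i$ except for a fraction at most $2^{-i}+1/|u_i|$. This
gives (c).

\emph{Complexity.} Let $K_i\le k<K_{i+1}$ and $m=2^k$. A window of length $m$
meets at most one defect, and that defect is flanked by long powers of $v$.
Windows that contain a defect $1$ show at most $m$ different blocks. Windows
inside a defect $\Gamma_i$ show at most $CF_k$ blocks, by Proposition
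\ref{propStage}. Windows that meet a defect $\Gamma_i$ without lying inside it
show at most $2m$ blocks.

Every remaining window is a subblock of the periodic sequence $vvv\cdots$.
By (\ref{Glue}), at most $|\Gamma_{i-1}|+m$ starting positions modulo $|v|$
give a window that meets a copy of $\Gamma_{i-1}$. The other windows are
subblocks of a power of $u_i$, so they show at most $|u_i|\le m$ blocks. Since
$|\Gamma_{i-1}|\le CF_{K_i}\le CF_k$ and $m<F_k$, we obtain $p(m|x)\le CF_k$.
\end{proof}

\section{A sequence with controlled repeats}
\label{secRepeat}

In this section, $f$ and $\lambda$ are as in Theorem \ref{theoJoint}. We will
use pools that record the position of a block modulo a large period, in the
manner of Toeplitz sequences \cite{JK}. Function $\lambda$ is unbounded by
(\ref{Compatible}), so we may define
\begin{align}
 j(k):=\min\{j\ge0:\lambda(2^j)\ge2^k\},\qquad b_k:=j(k+1)-j(k).
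\end{align}
By (\ref{Series}), we have
$\sum_k2^{k-j(k)}\le2\sum_j2^{-j}\lambda(2^j)<\infty$. Fix $k_0\ge2$ such that
\begin{align}
 \label{Small}
 \sum_{k\ge k_0}2^{k-j(k)}\le1/4 .
\end{align}
In particular, $j(k)>k$ for $k\ge k_0$.

For $k\ge k_0$, a \emph{$k$-cell} is an interval $(t-2^k,t]$ of positive
integers, where $2^k$ divides $t$. Its \emph{color} is $t\bmod2^{j(k)}$. Cells
of color zero will carry the repeats. For a $k$-cell $I$, let $\phi(I)$ be the
fraction of its points that lie in no $k'$-cell of color zero with
$k_0\le k'\le k$. For a given $k$, this fraction depends only on the color of
$I$. It vanishes for color zero, whereas
\begin{align}
 \label{Phi}
 \phi(I)\ge1/4\quad\text{for all other colors}.
\end{align}
To see this, let $k'<k$. If $j(k')\le k$, the $k'$-cells of color zero cover a
fraction $2^{k'-j(k')}$ of $I$. If $j(k')>k$, the only such cell that can meet
$I$ ends where $I$ ends, so it lies in the right half of $I$. Now apply
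(\ref{Small}).

\begin{proposition}
\label{propColors}
There is a sequence $U=(U_t)_{t\ge1}$ over a finite alphabet such that for
all $k\ge k_0$:
\begin{enumerate}
\item[(a)] on $k$-cells of different colors, $U$ shows different blocks;
\item[(b)] on all $k$-cells of color zero, $U$ shows the same block;
\item[(c)] the number of blocks that $U$ shows on $k$-cells is
$2^{O(\log f(2^k))}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\tau_k:=8\sum_{i\ge k}(b_i+1)2^{k-i-1}$. Here $j(k)$ is the number of $j$
with $\lambda(2^j)<2^k$, and $b_i$ is the number of $j$ with
$2^i\le\lambda(2^j)<2^{i+1}$. Hence (\ref{Compatible}) gives
\begin{align}
 \label{Tau}
 j(k)+\tau_k=O(\log f(2^k)),
\end{align}
and by definition $2\tau_k-\tau_{k+1}=8(b_k+1)$.

To each color of $k$-cells we assign a set of $2^{\lceil\phi\tau_k\rceil}$
blocks of length $2^k$, where $\phi$ is the fraction for that color, so that
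the sets are pairwise disjoint. For $k=k_0$ this is possible over a large
enough alphabet.

Suppose it has been done for $k$. The color of a $(k+1)$-cell determines the
colors of its two halves, and each possible pair of such colors arises from
$2^{b_k}$ colors. Fix a pair, and let $\bar\phi$ be the mean of its two
fractions. The left half never has color zero, so $\bar\phi\ge1/8$ by
(\ref{Phi}). The two sets of the pair yield at least $2^{2\bar\phi\tau_k}$
concatenations. Each of the $2^{b_k}$ colors has fraction $\bar\phi$ or $0$,
and
\[
 b_k+1+\bar\phi\tau_{k+1}\le2\bar\phi\tau_k .
\]
So we can choose their sets as disjoint sets of these concatenations.
Different pairs yield disjoint sets of concatenations, which completes the
induction.

By compactness, some sequence $U$ shows on every cell a block from the set
assigned to the color of that cell. Claim (a) follows from disjointness. Claim
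(b) holds because the set for color zero is a singleton, and (c) follows from
(\ref{Tau}).
\end{proof}

Let $Z_t$ be the parity of the exponent of the largest power of $2$ that
divides $t$. On any two $k$-cells, $Z$ agrees except possibly at the last
position. Given a sequence $y$, define $V_t$ to be a blank symbol if $t$ lies
in some cell of color zero, and write the successive symbols of $y$ at the
remaining positions. Finally, put
\begin{align}
 \label{Triple}
 x_t:=(Z_t,U_t,V_t),\qquad t\ge1 .
\end{align}

\begin{proposition}
\label{propRepeat}
For all sufficiently large $n$, every subblock $w$ of $x$ of length $n$
satisfies (\ref{Uniform}).
\end{proposition}
\begin{proof}
For the lower bound, take the largest $J$ with $2^J\le n/3$ and the largest
$k$ with $2^k\le\lambda(2^J)$. Then $j(k)\le J$, so any interval of length $n$
contains two $k$-cells of color zero. On these cells, $U$ agrees, $V$ is
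blank, and $Z$ agrees except at the last position. Hence
$L(w)\ge2^k-1\ge\lambda(\lceil n/6\rceil)/4$.

For the upper bound, take $J=\lceil\log n\rceil$ and the smallest $k$ with
$2^k>\lambda(2^J)$, so that $j(k)>J$. Suppose that $x_t=x_{t+d}$ for all $t$ in
an interval $I$ of length $2^{k+1}$, where $0<d<n$. Let $2^a$ be the largest
power of $2$ that divides $d$. If $a<k$, then $I$ contains an odd multiple $t$
of $2^{a+1}$, and $Z_t\ne Z_{t+d}$. So $2^k$ divides $d$. Now $I$ contains a
$k$-cell, and its translate by $d$ is a $k$-cell on which $U$ shows the same
block. By Proposition \ref{propColors}(a), $2^{j(k)}$ divides $d$. This
contradicts $d<2^J$. Hence $L(w)<2^{k+1}\le4\lambda(2n)$.
\end{proof}

\section{Main results}
\label{secMain}

\begin{proof}[Proof of Theorem \ref{theoMain}]
An admissible function satisfies $f(m)\le f(1)^{2m}$. Therefore the admissible
function $\tilde f(m)=\min\{f(m),2^m\}$ satisfies
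$\tilde f(m)\le f(m)\le\tilde f(Dm)$ for an integer $D\ge2\log f(1)$. So we may
assume that $f(m)\le2^m$.

By Propositions \ref{propRich} and \ref{propPoor}, there is a good sequence.
Let $\mu$ be the corresponding strictly ergodic process. For a large $m$,
choose $k$ with $2^{k-1}<m\le2^k$. Then
\[
 p_\mu(m)\le p_\mu(2^k)\le CF_k\le Cf(2m).
\]
Let $j$ be the largest element of $\K$ not exceeding $k$, so that $F_j>F_k/2$.
A witness $G$ of order $j$ has a positive probability, and hence
\[
 p_\mu(2^9m)\ge p_\mu(2^{j+8})>F_j>f(m)/2 .
\]
The same witness satisfies $|G|>f(m)/2$ and $L(G)<2^9m$. The finitely many
remaining values of $m$ are covered by enlarging the constants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoJoint}]
Let $\nu$ be the process given by Theorem \ref{theoMain} for $f$. Since
$\log f(2m)\le2\log f(m)$, we have $\log p_\nu(m)=\Theta(\log f(m))$. Let $y$ be
a sequence in the support of $\nu$, and define $x$ by (\ref{Triple}).

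By (\ref{Phi}), on each $k$-cell, $V$ is either entirely blank or has at least
$2^{k-2}$ nonblank symbols. The latter holds for the cell $[1,2^k]$, since no
cell containing it has color zero. Hence a weak limit point of the empirical
measures of $x$ on these intervals is stationary and gives probability at
least $1/4$ to the event $B$ that the first symbol is nonblank. Let $\mu$ be
an ergodic component of this limit with $\mu(B)>0$. Every block of positive
$\mu$-probability occurs in $x$. So Proposition \ref{propRepeat} yields
(\ref{Uniform}).

Next we bound the complexity from above. The block that $x$ shows on a
$k$-cell is determined by four items: the last symbol of $Z$, the block of
$U$, whether the cell lies in a larger cell of color zero, and the subblock of
$y$ written in it. Indeed, the block of $U$ determines the color, and thus
the second and third items determine the blank positions. A window of length
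$2^k$ meets at most two $k$-cells. By Proposition \ref{propColors}(c), we
obtain
\[
 \log p_\mu(2^k)\le k+O(\log f(2^k))+2\log p_\nu(2^k)=O(\log f(2^k)).
\]

For the lower bound, consider a typical realization of $\mu$. Its nonblank
symbols form a sequence in the support of $\nu$. By minimality, that sequence
contains each subblock $z$ of $y$ of length $2^{k-2}$ infinitely often. Take a
piece of the realization that contains such an occurrence with margins of
length $2^k$, and locate this piece in $x$. There, $z$ starts in one $k$-cell
and ends in the same cell or in the next $k$-cell that is not entirely blank.
So $z$ is determined by two blocks of length $2^k$ and of positive
probability, together with a starting position. This gives
\[
 p_\nu(2^{k-2})\le2^kp_\mu(2^k)^2\le p_\mu(2^k)^3 .
\]
The last inequality follows from Theorem \ref{theoKnown}, because the
realization is not eventually periodic, by (\ref{Uniform}) and
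(\ref{Series}). Hence $\log p_\mu(m)=\Theta(\log f(m))$.

Finally, let $\log f(m)=\Theta(m)$. Then $h_\nu>0$ by unique ergodicity and the
variational principle \cite{Wal}. Under $\mu(\cdot|B)$, the sequence of
nonblank symbols is stationary and lies in the support of $\nu$, so its law is
$\nu$. It is a factor of the transformation induced on $B$, whose entropy is
$h_\mu/\mu(B)$ by Abramov's formula \cite{Abr}. Thus
$h_\mu\ge\mu(B)h_\nu>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoSeries}]
Extend the process to $\mathbb{Z}$ and write $h=h_\mu$. Let $R_m(t)$ be the
least $d\ge1$ such that the blocks of length $m$ starting at $t$ and at $t+d$
agree. By the Ornstein--Weiss theorem \cite{OW}, \cite[Section II.5]{Sh96},
we have $m^{-1}\log R_m(0)\to h$ almost surely. So for a large $m_0$, the
stationary random set
\[
 E:=\{t:R_m(t)\le2^{hm/2}\text{ for some }m\ge m_0\}
\]
satisfies $\delta:=\mu(0\notin E)>0$. By ergodicity, all maximal runs of
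consecutive points of $E$ are finite. Let $N(m)$ be the probability that a
maximal run of length at least $m$ starts at $0$. Function $N$ is
nonincreasing, and
\begin{align}
 \label{Runs}
 \sum_{m\ge1}N(m)=\mu(0\in E)\le1 .
\end{align}

The indices $j$ with $\lambda(2^j)<j^2$ contribute a finite amount to the
series (\ref{Series}). Let $\mathcal{J}$ be the set of the other indices,
with finitely many small ones removed, and put
$m_j=\lfloor\lambda(2^j)/2\rfloor$. For $j\in\mathcal{J}$, the interval
$[0,2^j)$ almost surely contains two copies of a block of length $2m_j$. Each
position $t$ in the first half of the earlier copy satisfies
$R_{m_j}(t)\le2^j\le2^{hm_j/2}$. So this interval contains $m_j$ consecutive
points of $E$. If $0\notin E$, the maximal run through these points starts
inside the interval. Therefore
\[
 \delta\le2^jN(m_j),\qquad j\in\mathcal{J}.
\]
For a given $m$, apply this to the smallest $j\in\mathcal{J}$ with $m_j\ge m$,
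if there is one. We get
\[
 \sum_{j\in\mathcal{J}:\,m_j\ge m}2^{-j}\le\frac{2N(m)}{\delta}.
\]
Summing over $m$ and using (\ref{Runs}), we obtain
$\sum_{j\in\mathcal{J}}2^{-j}m_j\le2/\delta$, which proves (\ref{Series}).
\end{proof}

\end{document}
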